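\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\misoc}{m_{\mathrm{iso}}^{\mathrm{c}}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMc}{\mathcal{M}_{\mathrm{c}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

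\begin{document}

\title{A short proof of the positive mass theorem for distributional scalar curvature and the coordinate isoperimetric mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graf and Hafemann recently proved a positive mass theorem, with rigidity, for the coordinate isoperimetric mass of $W^{1,p}_{-\tau}$ asymptotically flat metrics with nonnegative distributional scalar curvature, where $p>n$ and $\tau>(n-2)/2$. We give a short proof of their theorem. Both nonnegativity and rigidity are derived from one inequality for the first-order Einstein--Hilbert action. This inequality follows from the smooth positive mass theorem and the inequalities of H\"older and Sobolev. The argument works with arbitrary smooth approximations of the metric and needs no pointwise or $L^q$ control of their curvature. It uses no commutator estimates, Ricci flow, spinors or $\mathsf{RCD}$ theory.
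\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An isolated gravitating system at a moment of time symmetry is described by an asymptotically flat Riemannian manifold. The scalar curvature represents its energy density, and the ADM mass \cite{ADM61,Bar86} its total energy. The positive mass theorem says that nonnegative scalar curvature forces nonnegative mass, and that only Euclidean space has mass zero. For smooth metrics it is due to Schoen and Yau \cite{SY79,SY81,Sch89} when $n\le 7$ and to Witten \cite{Wit81} for spin manifolds. For arbitrary dimension see \cite{SY17,Loh06} and the recent proof of Brendle and Wang \cite{BW26}.

Versions for non-smooth metrics begin with Miao's theorem for corners \cite{Mia02}. Metrics that are rough on a compact set and smooth at infinity are treated in \cite{GT14,JSZ22,Haf26,LLS26}. These papers smooth the metric, by convolution or by Ricci flow, and control the negative part of the scalar curvature of the result. For metrics that are rough also at infinity, Lee and LeFloch \cite{LL15} extended Witten's method to spin manifolds with $C^0\cap W^{1,n}$ metrics, and LeFloch \cite{LeF26} has lowered the regularity further in dimension three. A non-spin result under additional curvature hypotheses is given in \cite{Li19}. For continuous metrics on $\RR^n$, with other notions of mass and curvature, see \cite{MY26,BG26}.

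The mass considered here is Huisken's coordinate isoperimetric mass \cite{Hui06}. Let $V(r)$ be the volume enclosed by the coordinate sphere $S_r$ and let $\cA(r)$ be the area of $S_r$, both measured with $g$. Let $\omega$ be the area of the unit sphere in $\RR^n$. Then $\misoc(g)=\lim_{r\to\infty}\misoc(r)$, where
\begin{equation}\label{eq:misoc}
\misoc(r)=\frac{2}{\omega}\Big(\frac{\omega}{\cA(r)}\Big)^{\frac{2}{n-1}}
\bigg(V(r)-\frac{\cA(r)^{\frac{n}{n-1}}}{n\,\omega^{\frac1{n-1}}}\bigg).
\end{equation}
Our purpose is to give a simple proof of the main result of Graf and Hafemann \cite[Theorem 1.1]{GH26}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $p>n$ and $\tau>(n-2)/2$, and let $(M^n,g)$ be $W^{1,p}_{-\tau}$ asymptotically flat. Suppose that the distribution $R[g]$ is nonnegative and is a finite measure outside a compact set. Then $\misoc(g)$ exists and is nonnegative. It vanishes if and only if $(M,g)$ is isometric to $(\RR^n,\delta)$, and in that case there is an isometry of class $C^{1,1-n/p}_{\loc}$.
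\end{theorem}

In \cite{GH26} nonnegativity comes from a density theorem, which rests on a weighted Friedrichs lemma, second derivative estimates on annuli, and uniform estimates for Schr\"odinger operators. Rigidity takes two further deformation arguments, followed by volume rigidity for $\mathsf{RCD}$ spaces and a low-regularity Myers--Steenrod theorem.

We replace the density theorem and both deformation arguments by one inequality. Write the density $R[\gamma]\,d\mu_\gamma$ of a metric $\gamma$ as a divergence plus a term containing only first derivatives of $\gamma$, and let $\cS(\gamma)$ be the integral of the latter term (see \eqref{eq:S}). Let $\sR$ be the measure $R[g]\,d\mu_g$.

\begin{theorem}[Comparison theorem]\label{thm:comp}
Under the hypotheses of Theorem \ref{thm:main} there is a constant $C$ such that
\begin{equation}\label{eq:comp}
\cS(\gamma)\le \sR(M)+C\,\|\gamma-g\|_{W^{1,p}_{-\tau}}^2
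\end{equation}
for every metric $\gamma$ sufficiently close to $g$ in $W^{1,p}_{-\tau}$.
\end{theorem}

No curvature condition is imposed on $\gamma$. The mass of $g$ is a positive multiple of $\sR(M)-\cS(g)$, so the case $\gamma=g$ gives $\misoc(g)\ge0$. If the mass vanishes, then \eqref{eq:comp} shows that $g$ is a critical point of $\cS$, and the Bochner formula shows that harmonic coordinates define an isometry onto $\RR^n$. The proof of \eqref{eq:comp} is short because a conformal change to zero scalar curvature only requires control of the \emph{quadratic form} of the conformal Laplacian. Unlike the scalar curvature as a function, this form depends Lipschitz continuously on the metric in $W^{1,p}_{-\tau}$.

Several ingredients have earlier sources. The formula for the mass in Proposition \ref{prop:mass} is due to \cite[Section 2]{GH26}, building on \cite{FST09,LL15}; we include a proof. The difference between total scalar curvature and mass is, up to sign, the Hamiltonian of Regge and Teitelboim \cite{RT74}; see also \cite{LP87,Bar05}, and \cite{Has11,DO21} for related functionals. Making a metric Euclidean near infinity and then correcting it conformally goes back to \cite{SY81}. The quadratic form of the conformal Laplacian of a rough metric is studied in \cite{Max05}. Brendle and Wang \cite{BW26} phrase the smooth theorem in terms of a quadratic form on functions that are constant near infinity, and Lemma \ref{lem:smooth} is a standard argument of the kind found in their Section 2. Obtaining rigidity from a first variation, harmonic coordinates and the Bochner formula is classical for smooth metrics \cite{SY79,Bar86,LP87}. Our contribution is the inequality \eqref{eq:comp} and the resulting proof. We do not reprove the density theorem or the coordinate invariance results of \cite{GH26}.

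\subsection{Preliminaries}

The manifold $M$ is smooth, connected and without boundary, of dimension $n\ge3$. Outside a compact set $K$ it is identified with $\{x\in\RR^n:|x|>r_0\}$. After enlarging $K$, we fix a smooth complete metric $h$ equal to $\delta$ on $M\setminus K$, with connection $\nb$. Put $\rho=|x|$ on $M\setminus K$ and $\rho=r_0$ on $K$. The norms $\|\cdot\|_q$ are $L^q$ norms with respect to $h$. For functions and tensors we set
\[
\|k\|_{W^{m,p}_s}=\sum_{j=0}^m\big\|\rho^{\,j-s-n/p}\,\nb^jk\big\|_p,
\qquad \|k\|=\|k\|_{W^{1,p}_{-\tau}} .
\]
A continuous Riemannian metric $g$ is \emph{$W^{1,p}_{-\tau}$ asymptotically flat} if $\|g-h\|<\infty$.

Theorem \ref{thm:main} only becomes stronger when $\tau$ is decreased, and $p=\infty$ reduces to finite $p$ by decreasing $\tau$ slightly. In its proof we therefore assume
\begin{equation}\label{eq:tau}
n<p<\infty,\qquad \tfrac{n-2}{2}<\tau<\tfrac{n-1}{2}.
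\end{equation}
In particular $\tau$ is not an integer and $1<n-2\tau<2$. Theorem \ref{thm:comp} for the remaining exponents follows in the same way.

The space $\Cc$ is dense in $W^{m,p}_s$. The weighted Sobolev inequality \cite[Theorem 1.2]{Bar86}, and H\"older's inequality with $\tau+1>n/2$, give
\begin{equation}\label{eq:embed}
\|\rho^\tau k\|_\infty+\|\nb k\|_2+\|\nb k\|_n\le C\|k\| .
\end{equation}
Hence products are continuous on $W^{1,p}_{-\tau}$, and the set $\cM$ of $W^{1,p}_{-\tau}$ asymptotically flat metrics is open in $h+W^{1,p}_{-\tau}$. The subset $\cMc$ of smooth metrics that equal $h$ outside a compact set is dense in $\cM$. We also use the Sobolev inequality \cite[Lemma 3.1]{SY79}
\begin{equation}\label{eq:sob}
\|v\|_{2^*}\le C\|dv\|_2\quad\text{for } v\in\Cc(M),\qquad 2^*=\tfrac{2n}{n-2}.
\end{equation}

Besides textbook facts, the proof relies on two results. Both are also used in \cite{GH26}. The first is a special case of the smooth positive mass theorem.

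\begin{theorem}[\cite{SY79,Sch89,SY17,BW26}]\label{thm:PMT}
Let $\hat g$ be a smooth complete scalar-flat metric on $M$. Suppose that $\hat g=u^{4/(n-2)}\delta$ near infinity, where $u=1+A|x|^{2-n}+O(|x|^{1-n})$ is a Euclidean harmonic function. Then $A\ge0$.\footnote{In \cite[Corollary 1.6]{BW26} the scalar curvature is assumed strictly positive. To reduce to that case, take a smooth $f>0$ equal to $u^{-(n+2)/(n-2)}|x|^{-n-1/2}$ near infinity, and let $w>0$ be the decaying solution of $-\Delta_{\hat g}w=f$. Apply the corollary to $(1+tw)^{4/(n-2)}\hat g$ and let $t\downarrow0$.}
\end{theorem}

The second is the existence of harmonic coordinates at infinity, which is needed only for rigidity. We extend $x=(x^1,\dots,x^n)$ from a neighbourhood of infinity to a smooth map $M\to\RR^n$.

\begin{theorem}[{\cite[Proposition 2.2 and Theorem 3.1]{Bar86}}]\label{thm:harm}
Assume \eqref{eq:tau} and let $g\in\cM$. There are functions $y^1,\dots,y^n$ on $M$ with $\Delta_gy^a=0$ and $y^a-x^a\in W^{2,p}_{1-\tau}$.
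\end{theorem}

\section{Coordinate isoperimetric mass}

In this section we define the action $\cS$ and express the mass in terms of it.

\subsection{Distributional scalar curvature and the action}

For a smooth metric $\gamma$, put $J_\gamma=d\mu_\gamma/d\mu_h$. The usual formula for the scalar curvature in terms of $\nb$ reads
\begin{equation}\label{eq:XQ}
R[\gamma]\,J_\gamma=\nb_kX_\gamma^k+Q_\gamma,\qquad
\begin{aligned}
X^k_\gamma&=J_\gamma\,\gamma^{ij}\gamma^{k\ell}\big(\nb_j\gamma_{i\ell}-\nb_\ell\gamma_{ij}\big),\\
Q_\gamma&=J_\gamma\,\gamma^{ij}\Ric[h]_{ij}+J_\gamma\,P(\gamma^{-1})(\nb\gamma,\nb\gamma).
\end{aligned}
\end{equation}
Here $P(\gamma^{-1})$ is a bilinear form whose coefficients are universal polynomials in $\gamma^{-1}$. The expressions $X_\gamma$ and $Q_\gamma$ make sense for every $\gamma\in\cM$. The distributional scalar curvature of \cite{LL15,GH26} is
\begin{equation}\label{eq:Rdist}
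\langle R[\gamma],\varphi\rangle=\int_M\big(-X_\gamma\cdot d\varphi+Q_\gamma\,\varphi\big)\,d\mu_h,\qquad\varphi\in\Cc(M).
\end{equation}
For smooth $\gamma$ it equals $\int_MR[\gamma]\varphi\,d\mu_\gamma$. We define the action by
\begin{equation}\label{eq:S}
\cS(\gamma)=\int_MQ_\gamma\,d\mu_h .
\end{equation}

\begin{lemma}\label{lem:C1}
The maps $\gamma\mapsto X_\gamma\in L^2\cap L^n$ and $\gamma\mapsto Q_\gamma\in L^1\cap L^{n/2}$ are of class $C^1$ on $\cM$. In particular, so is $\cS$. If $\gamma\in\cMc$ and $k$ is a smooth compactly supported symmetric $2$-tensor, then
\begin{equation}\label{eq:EH}
\cS(\gamma)=\int_MR[\gamma]\,d\mu_\gamma,\qquad
D\cS_\gamma(k)=-\int_M\big\langle\Ric[\gamma]-\tfrac12R[\gamma]\,\gamma,\,k\big\rangle_\gamma\,d\mu_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:embed}, $\gamma^{-1}$ and $J_\gamma$ are smooth functions of $\gamma\in\cM$ with values in $L^\infty$, and $\nb\gamma$ is a continuous affine function of $\gamma$ with values in $L^2\cap L^n$. The tensor $\Ric[h]$ lies in $\Cc$. By H\"older's inequality the products in \eqref{eq:XQ} are bounded multilinear maps into the stated spaces, which proves the first claim. For $\gamma\in\cMc$ the field $X_\gamma$ has compact support, so integrating \eqref{eq:XQ} gives the first identity in \eqref{eq:EH}. The second is the classical first variation of total scalar curvature.
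\end{proof}

From now on $g$ is a metric as in Theorem \ref{thm:main}. A nonnegative distribution is a Radon measure. So the hypotheses on $R[g]$ say that there is a finite measure $\sR\ge0$ on $M$ with
\begin{equation}\label{eq:measure}
\langle R[g],\varphi\rangle=\int_M\varphi\,d\sR .
\end{equation}
Normalising by $d\mu_h$ instead of $d\mu_g$ would divide $\sR$ by $J_g$, which affects neither its sign nor its finiteness. By mollification, \eqref{eq:measure} also holds for Lipschitz $\varphi$ with compact support.

\subsection{Asymptotic expansion of the mass}

\begin{proposition}\label{prop:mass}
The limit $\misoc(g)$ exists, and
\begin{equation}\label{eq:mass}
2(n-1)\,\omega\,\misoc(g)=\sR(M)-\cS(g).
\end{equation}
\end{proposition}

\begin{proof}
On the end, put $\sigma=g-\delta=O(|x|^{-\tau})$, $\nu=x/|x|$ and $N_r=\{r_0<|x|<r\}$. Traces and integrals over $N_r$ and $S_r$ are Euclidean. We use repeatedly that $r^{n-2\tau}=o(r^2)$. Expanding the volume and area elements to first order in $\sigma$ gives
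\[
V(r)=\frac{\omega r^n}{n}+\frac12\int_{N_r}\tr\sigma+o(r^2),\qquad
\cA(r)=\omega r^{n-1}+\frac12\int_{S_r}\big(\tr\sigma-\sigma(\nu,\nu)\big)+O(r^{n-1-2\tau}).
\]
Hence the last bracket in \eqref{eq:misoc} equals
\[
\frac12\int_{N_r}\tr\sigma-\frac{r}{2(n-1)}\int_{S_r}\big(\tr\sigma-\sigma(\nu,\nu)\big)+o(r^2).
\]
This is $O(r^{n-\tau})$, and the factor in front of it in \eqref{eq:misoc} is $2\omega^{-1}r^{-2}(1+O(r^{-\tau}))$. Therefore
\[
2(n-1)\,\omega\,\misoc(r)=\frac{2}{r^2}\bigg((n-1)\int_{N_r}\tr\sigma-r\int_{S_r}\big(\tr\sigma-\sigma(\nu,\nu)\big)\bigg)+o(1).
\]
Let $U^k=\partial_j\sigma_{jk}-\partial_k\tr\sigma$. The vector field $Z^i=\sigma_{ij}x^j-x^i\tr\sigma$ satisfies
\[
\operatorname{div}Z=x\cdot U-(n-1)\tr\sigma,\qquad Z\cdot\nu=-|x|\big(\tr\sigma-\sigma(\nu,\nu)\big).
\]
By the divergence theorem, the large bracket above is $\int_{N_r}x\cdot U+O(1)$. Moreover $|X_g-U|\le C|\sigma||\partial\sigma|$ by \eqref{eq:XQ}, and
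\[
\int_{N_r}|x|\,|\sigma|\,|\partial\sigma|\le Cr\cdot r^{(n-2\tau)/2}\,\|\nb g\|_2=o(r^2).
\]
So we may replace $U$ by $X_g$. Now let $\chi_r=(1-\rho^2/r^2)_+$. Its gradient is $-2x/r^2$ on $N_r$ and zero almost everywhere else. By \eqref{eq:Rdist} and \eqref{eq:measure},
\[
2(n-1)\,\omega\,\misoc(r)=\frac2{r^2}\int_{N_r}x\cdot X_g+o(1)
=\int_M\chi_r\,d\sR-\int_M\chi_r\,Q_g\,d\mu_h+o(1).
\]
Since $\chi_r\uparrow1$, dominated convergence gives \eqref{eq:mass}.
\end{proof}

\section{Positive mass theorem and comparison theorem}

We first restate the smooth theorem as a property of the conformal Laplacian, then deduce Theorem \ref{thm:comp} and nonnegativity of the mass, and finally treat the case of equality.

\subsection{Analysis of the conformal Laplacian}

Let $c_n=4\frac{n-1}{n-2}$. For $\gamma\in\cMc$ put
\[
E_\gamma(v)=\int_M\Big(c_n|dv|_\gamma^2+R[\gamma]\,(1+v)^2\Big)\,d\mu_\gamma .
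\]

\begin{lemma}\label{lem:smooth}
Let $\gamma\in\cMc$, $b\in\RR$ and $\kappa>0$. If $E_\gamma(v)\ge b+\kappa\|dv\|_2^2$ for all $v\in\Cc(M)$, then $b\le0$.
\end{lemma}

\begin{proof}
Let $H\subset L^{2^*}$ be the completion of $\Cc(M)$ in the norm $\|dv\|_2$. Since $R[\gamma]\in\Cc$, the functional $E_\gamma$ is a continuous quadratic polynomial on $H$, and the assumed inequality holds on $H$. Applying it to $sv$ with $s\to\infty$ shows that the quadratic part of $E_\gamma$ is coercive. So $E_\gamma$ has a unique minimiser $v\in H$, and $u=1+v$ is a smooth solution of
\[
-c_n\Delta_\gamma u+R[\gamma]\,u=0 .
\]
The function $|u|-1\in H$ has the same energy as $v$, so $u\ge0$ by uniqueness. Near infinity $v$ is a Euclidean harmonic function in $L^{2^*}$. Hence $u=1+A|x|^{2-n}+O(|x|^{1-n})$, and this expansion may be differentiated. The strong maximum principle gives $u>0$. Thus $u^{4/(n-2)}\gamma$ is complete and scalar-flat, and $A\ge0$ by Theorem \ref{thm:PMT}. Integrating by parts,
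\[
b\le E_\gamma(v)=c_n\lim_{r\to\infty}\int_{S_r}u\,\partial_ru=-c_n(n-2)\,\omega A\le0 .\qedhere
\]
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Write $\eps=\|\gamma-g\|$. By \eqref{eq:embed} and Lemma \ref{lem:C1}, there are $\eps_0,\kappa,C_0>0$ such that $\eps<\eps_0$ implies $\gamma\in\cM$ and
\begin{equation}\label{eq:lip}
c_n\int_M|dv|^2_\gamma\,d\mu_\gamma\ge3\kappa\|dv\|_2^2,\qquad
\|X_\gamma-X_g\|_{L^2\cap L^n}+\|Q_\gamma-Q_g\|_{L^1\cap L^{n/2}}\le C_0\,\eps
\end{equation}
for all $v\in\Cc(M)$. Both sides of \eqref{eq:comp} are continuous in $\gamma$, so we may assume $\gamma\in\cMc$.

Let $v\in\Cc(M)$, and put $t=\|dv\|_2$ and $\varphi=2v+v^2$. Since $\varphi\ge-1$ and $\sR\ge0$, we have
\begin{equation}\label{eq:sign}
\langle R[g],\varphi\rangle\ge-\sR(M).
\end{equation}
Next we compare the two curvature distributions. By \eqref{eq:Rdist} and H\"older's inequality,
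\begin{align*}
\big|\langle R[\gamma]-R[g],\varphi\rangle\big|
&\le2\|X_\gamma-X_g\|_2\,t+2\|X_\gamma-X_g\|_n\,\|v\|_{2^*}\,t\\
&\quad+2\|Q_\gamma-Q_g\|_{\frac{2n}{n+2}}\|v\|_{2^*}+\|Q_\gamma-Q_g\|_{\frac n2}\|v\|_{2^*}^2 .
\end{align*}
As $1<\frac{2n}{n+2}<\frac n2$, the estimates \eqref{eq:sob} and \eqref{eq:lip} bound the right-hand side by $C_1\eps(t+t^2)$, with $C_1$ independent of $\gamma$ and $v$. Decrease $\eps_0$ so that $C_1\eps_0\le\kappa$. Using $(1+v)^2=1+\varphi$, then \eqref{eq:EH} and \eqref{eq:sign}, and finally Young's inequality, we obtain
\begin{align*}
E_\gamma(v)&=\cS(\gamma)+\langle R[\gamma],\varphi\rangle+c_n\int_M|dv|_\gamma^2\,d\mu_\gamma\\
&\ge\cS(\gamma)-\sR(M)-C_1\eps(t+t^2)+3\kappa t^2\\
&\ge\Big(\cS(\gamma)-\sR(M)-\frac{C_1^2}{4\kappa}\,\eps^2\Big)+\kappa t^2 .
\end{align*}
By Lemma \ref{lem:smooth} the last bracket is nonpositive. This is \eqref{eq:comp}.
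\end{proof}

\begin{corollary}\label{cor:pos}
We have $\misoc(g)\ge0$. If $\misoc(g)=0$, then $\cS(g)\ge0$ and $D\cS_g=0$.
\end{corollary}

\begin{proof}
Taking $\gamma=g$ in \eqref{eq:comp} gives $\cS(g)\le\sR(M)$, so $\misoc(g)\ge0$ by \eqref{eq:mass}. If the mass is zero, then $\cS(g)=\sR(M)\ge0$. For any symmetric $k\in W^{1,p}_{-\tau}$, inequality \eqref{eq:comp} then gives $\cS(g+sk)-\cS(g)\le Cs^2\|k\|^2$ for small $s$ of either sign. Hence $D\cS_g(k)=0$.
\end{proof}

\begin{remark}
The proof of $\misoc(g)\ge0$ applies also to $C^0_{-\tau}\cap W^{1,n}_{-\tau}$ metrics, if one works in the closure of $\Cc$ under the norm $\|k\|_\infty+\|k\|_{W^{1,n}_{-\tau}}$. Indeed, the pointwise decay of $g-h$ was used only in Proposition \ref{prop:mass}, and it is now a hypothesis. Thus the inequality in \cite[Corollary 3.1]{GH26} holds without the spin assumption. Our proof of rigidity does use $p>n$.
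\end{remark}

\subsection{The rigidity case}

The integrated Bochner formula can be written in terms of $\cS$ and $D\cS$. In that form it contains no second derivatives of the metric, so it extends to $\cM$ by continuity.

\begin{lemma}\label{lem:bochner}
Let $\gamma\in\cM$, and let $y\colon M\to\RR^n$ satisfy $y-x\in W^{2,p}_{1-\tau}$. Put
\[
q=\sum_{a=1}^ndy^a\otimes dy^a-\gamma,\qquad k=q-\frac{\tr_\gamma q}{n-2}\,\gamma .
\]
Then $k\in W^{1,p}_{-\tau}$, and, with $\nabla$ the Levi-Civita connection of $\gamma$,
\begin{equation}\label{eq:bochner}
\sum_{a=1}^n\int_M\Big(|\nabla^2y^a|_\gamma^2-(\Delta_\gamma y^a)^2\Big)\,d\mu_\gamma=D\cS_\gamma(k)-\cS(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\gamma\in\cMc$ and $y-x\in\Cc$. Then $q$ and $k$ have compact support. Near infinity $|dy^a|_\gamma=1$ and $\Delta_\gamma y^a=0$, so the Bochner formula integrates without boundary terms. It shows that the left-hand side of \eqref{eq:bochner} equals
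\[
-\int_M\langle\Ric[\gamma],\gamma+q\rangle_\gamma\,d\mu_\gamma=-\cS(\gamma)-\int_M\langle\Ric[\gamma],q\rangle_\gamma\,d\mu_\gamma .
\]
The definition of $k$ gives $\langle\Ric[\gamma],q\rangle_\gamma=\langle\Ric[\gamma]-\frac12R[\gamma]\gamma,k\rangle_\gamma$. Now \eqref{eq:bochner} follows from \eqref{eq:EH}.

Such pairs $(\gamma,y-x)$ are dense in $\cM\times W^{2,p}_{1-\tau}$, so it remains to check that both sides are continuous on this space. The forms $dy^a-dx^a$ vary continuously in $W^{1,p}_{-\tau}$, and $\sum_adx^a\otimes dx^a-h\in\Cc$. By \eqref{eq:embed} and the product rule, $q$ and $k$ therefore lie in $W^{1,p}_{-\tau}$ and vary continuously there. The right-hand side is then continuous by Lemma \ref{lem:C1}. On the left we have, schematically,
\[
\nabla^2y^a=\nb^2y^a+\gamma^{-1}*\nb\gamma*dy^a .
\]
By \eqref{eq:embed}, $\nb^2y^a$ and $\nb\gamma$ vary continuously in $L^2$, while $dy^a$, $\gamma^{-1}$ and $J_\gamma$ vary continuously in $L^\infty$. So the left-hand side is continuous too.
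\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and nonnegativity of the mass are contained in Proposition \ref{prop:mass} and Corollary \ref{cor:pos}.

Suppose that $\misoc(g)=0$, and let $y=(y^1,\dots,y^n)$ be the harmonic functions of Theorem \ref{thm:harm}. Lemma \ref{lem:bochner} and Corollary \ref{cor:pos} give
\[
\sum_{a=1}^n\int_M|\nabla^2y^a|_g^2\,d\mu_g=-\cS(g)\le0 ,
\]
so $\nabla^2y^a=0$ almost everywhere. The functions $\langle dy^a,dy^b\rangle_g\in W^{1,p}_\loc$ thus have zero derivative. They tend to $\delta^{ab}$ at infinity, so they equal $\delta^{ab}$ on $M$. Hence $y\in W^{2,p}_\loc\subset C^{1,1-n/p}_\loc$ is a local diffeomorphism with $y^*\delta=g$. It is proper, because $|y-x|=O(\rho^{1-\tau})=o(\rho)$. A proper local diffeomorphism into $\RR^n$ is a covering map. Since $M$ is connected and $\RR^n$ is simply connected, $y$ is a diffeomorphism, and hence an isometry.

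Conversely, suppose that $(M,g)$ is isometric to $(\RR^n,\delta)$. It is enough that the isometry preserves distances, because for a continuous metric $V(r)$ and $\cA(r)$ are the Hausdorff measures of a compact region and of its boundary. The Euclidean isoperimetric inequality says that the last bracket in \eqref{eq:misoc} is nonpositive for every $r$. So $\misoc(g)\le0$, and therefore $\misoc(g)=0$.
\end{proof}

\end{document}
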